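# Predicting Multi-Stranded Secondary Structures is Hard in the Nearest Neighbour Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of DNA or RNA strands binds into secondary structures, each of which has a free energy. The two basic prediction tasks are to compute the minimum free energy (MFE) and the partition function. For pseudoknot-free structures on a bounded number of strands, both are tractable in the nearest neighbour model, which is the model used in practice (Dirks et al., 2007; Shalaby and Woods, ICALP 2025). For an unbounded number of strands, hardness is known when the energy merely counts base pairs (Condon et al., 2021; Ducloz et al., 2025). Whether it persists in the nearest neighbour model has remained open.

We show that it does, for every fixed temperature and parameter set meeting three mild conditions. On $N$ bases, it is NP-hard to approximate the MFE within a factor $1+\delta$, or the partition function within a factor $2^{\delta N}$. Computing the partition function is #P-hard. Under the Exponential Time Hypothesis, neither task can be solved in time $2^{o(c)}N^{O(1)}$ on $c$ strands. The reductions store information in the widths of long runs of a single base, and exclude unintended pairings by an imbalance argument.

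## 1 Introduction

Nucleic acid strands bind to themselves and to one another by forming base pairs. The *nearest neighbour model* cuts the resulting structure into loops and adds up measured loop energies. The MFE is the energy of the most stable structure. The partition function normalizes the Boltzmann distribution, and so governs equilibrium probabilities. For one strand without pseudoknots, both are computed by dynamic programming [17, 11].

**Folding several strands.** Dirks et al. [5] extended the partition function algorithm to $c$ strands. Shalaby and Woods did the same for the MFE [15], and recently obtained both quantities in time $O(N^3(c-1)!)$ [16]. The factorial comes from trying every circular order of the strands. Boehmer et al. [2] reduced it to a single exponential in a base-pair model.

The known lower bounds concern a simpler model, in which every pair has energy $-1$. There, Condon, Hajiaghayi and Thachuk [4] proved that the MFE is APX-hard, and Ducloz, Shalaby and Woods [6] proved that the partition function is #P-hard. Both papers leave the nearest neighbour model open. The latest summary of the area [16, Table 1] still has its algorithms in one model and its lower bounds in the other.

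Three things obstruct a direct transfer. Loop terms can outweigh a gap of a few pairs. Wobble pairs create unintended bonds. Finally, at a fixed temperature the entropy is linear in $N$, so optimal structures need not dominate the partition function.

In this paper we prove that the MFE and the partition function are both hard to approximate in the nearest neighbour model, and that the latter is #P-hard.

**Ideas of the reduction.** We start from an idea that Bonnet, Rzążewski and Sikora [3] used to prove RNA design hard. They identify each gadget by the width of an arch of A–U pairs. An unintended pair then encloses an imbalance between A's and U's, and counting shows that too many bases stay unpaired.

We also use widths as names, but we charge for an imbalance through a large deviation bound. A helix between two long runs behaves like a two-dimensional random walk, as in the generalized Poland–Scheraga model [8]. Joining runs of different widths forces the walk far from its mean. This costs more than all loop terms and all remaining entropy can repay.

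Our instances have one long template and many staples. The staples can cover the template perfectly exactly when a formula is satisfiable. A long template, and codewords that are far apart in edit distance, already appear in [4].

Counting needs one more idea, since every perfect cover must have the same Boltzmann weight up to an exponentially small error. We surround every possible nick with the same long word. Two random structures then almost surely share a base pair on both sides of the nick, and we exchange their middle parts. This is the classical path-switching argument [10].

**Robustness of the reduction.** The parameters and the temperature are fixed and are not part of the input. Wobble pairs, dangling ends, coaxial stacking, association penalties and symmetry corrections are all allowed. No hairpin or multiloop can form in our instances, so the energies of those loops are arbitrary. The constants in the reductions depend on the model, and we do not estimate them.

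**Organization.** Section 2 defines the model. Section 3 proves the inapproximability results, and Section 4 proves #P-hardness. Section 5 treats the dependence on the number of strands.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\mathrm{LCS}(u,v)$ for the length of a longest common subsequence of $u$ and $v$. The temperature $T$ is fixed, and energies are in units of $k_BT$.

**Structures and energies.** A *strand* is a word over $\{A,C,G,U\}$; for DNA, read T for U. A *structure* on a multiset of strands is a set of disjoint pairs of types A–U, G–C and, if the model allows it, G–U. We only consider *pseudoknot-free* structures: the strands can be placed around a circle so that the pairs, drawn as chords, do not cross.

The chords cut the disc into *loops*. A gap between consecutive strands is a *nick*, and a loop containing a nick is *exterior*. A loop with no nick and exactly two closing pairs is a *two-loop*. It is a *stack* if it has no unpaired base, and a bulge or an interior loop otherwise.

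Following [5, 15], a connected structure $S$ on $c$ strands has energy
$$\Delta G(S)=\sum_{\text{loops } l}\Delta G(l)+(c-1)\Delta G^{\rm assoc}+\log R,$$
where $R$ is the order of its rotational symmetry. Identical strands are indistinguishable. Over connected structures, we set
$$\mathrm{MFE}=\min_S\Delta G(S),\qquad Z=\sum_S e^{-\Delta G(S)}.$$
One may also admit disconnected structures, by adding the energies of the components and possibly a nonnegative symmetry term. Our lower bounds hold under both conventions. *Computing* $Z$ means returning it with relative error $2^{-b}$, where $b$ is given in unary.

**Admissible models.** For $XY\in\{AU,GC,GU\}$, let $\Delta G_{XY}(i,j)$ be the energy of the two-loop formed by $5'$-$X^{i+2}$-$3'$ and $3'$-$Y^{j+2}$-$5'$, with only the end bases paired. It is $+\infty$ if this loop is forbidden. Put $h_{XY}=e^{-\Delta G_{XY}(0,0)/2}$. A model is *admissible* if it satisfies the following.

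- **(E1)** The energy of a loop depends only on its bases, its closing pairs and its nicks. Boltzmann factors can be computed to $b$ bits in time polynomial in $b$ and the loop size. The energies of two-loops, and of exterior loops with at most two closing pairs, are bounded below by a constant. Stacks, one-base bulges and exterior loops closed by Watson–Crick pairs have finite energy.
- **(E2)** For $XY\in\{AU,GC\}$, we have $\Delta G_{XY}(0,0)<0$ and $\Delta G_{XY}(i,j)\ge(1+\min(i,j))\,\Delta G_{XY}(0,0)$.
- **(E3)** $\sup_{i,j}e^{-\Delta G_{GU}(i,j)}<(h_{AU}-1)(h_{GC}-1)$.

Condition (E1) describes the usual form of the model. Condition (E2) says that homopolymer helices are stable and gain nothing by opening a loop. Condition (E3) says that wobble helices are not too strong.

*Example.* At 37 °C, the AU and GC homopolymer stacks have energies of about $-0.9$ and $-3.3$ kcal/mol in RNA [12], and $-1.0$ and $-1.8$ in DNA [13]. Then (E3) holds as long as no homopolymer wobble loop is below $-1.6$ kcal/mol in RNA, or $-0.8$ in DNA. The wobble stack is about $-0.5$ in RNA and is destabilizing in DNA. The models that count Watson–Crick pairs, or stacks of such pairs, are admissible at every temperature.

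From now on, an admissible model is fixed.

**Templates and alignments.** Our instances have one strand over $\{A,G\}$, the *template*. All other strands are over $\{U,C\}$ and are called *staples*. Every pair therefore joins the template to a staple.

An *order* lists the staples, without distinguishing identical ones. Writing them in that order, each from $3'$ to $5'$, gives the *lower word*. An *alignment* is a sequence of pairs (template position, lower position) that increases strictly in both coordinates.

A connected structure corresponds to exactly one order together with one alignment that meets every staple. It has $R=1$, because the template is unique. In a disconnected structure some staples are entirely unpaired, and we list those last. Every loop is a two-loop or an exterior loop with at most two closing pairs.

A *run* is a maximal factor consisting of one repeated base. In our instances, nicks only occur between runs. A *ladder* is the nonempty set of all pairs between one template run and one lower run. It *spans* the bases from its first pair to its last, and its *displacement* $(p,q)$ is the difference between those two pairs. The *skeleton* of an alignment lists the first and last pair of each ladder. There are fewer ladders than runs.

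## 3 Hardness of the minimum free energy

We treat $Z$ and the MFE together, calling the two cases *sum mode* and *max mode*. We will choose a number $x_X\in(0,1)$ for each base $X$. The *weight* of a structure is $e^{-\Delta G(S)}$ times the product of $x_X$ over all bases of the instance. This product does not depend on $S$, and we denote it by $e^{-\Lambda}$.

The weight of a set of structures is the sum of their weights in sum mode, and the maximum in max mode. The whole ensemble thus has weight $Ze^{-\Lambda}$ or $e^{-\mathrm{MFE}-\Lambda}$.

Give the step $(i+1,j+1)$ the weight
$$w_{XY}(i,j)=e^{-\Delta G_{XY}(i,j)}x_X^{i+1}x_Y^{j+1}.$$
Let $g_{XY}(p,q)$ be the sum, or maximum, of the products of these weights over all sequences of steps from $(0,0)$ to $(p,q)$. Ladders with given ends and displacement $(p,q)$ then contribute $x_Xx_Y\,g_{XY}(p,q)$.

**Lemma 1.** *In each mode one can choose the $x_X$ and constants $\rho_{AU},\rho_{GC}>0$ with the following property. For every $K$ there is $\delta>0$ such that, for all large $L$:*

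1. *$g_{AU},g_{GC}\le1$, and $g_{GU}(p,q)\le e^{-\delta(p+q)}$.*
2. *$g_{AU}(p,q)\le e^{-\delta L}$ if $p\le KL$ and $|q-\rho_{AU}p|\ge\rho_{AU}L/2$.*
3. *Let $XY\in\{AU,GC\}$. In max mode, $\rho_{XY}=1$ and $g_{XY}(p,p)=1$. In sum mode, $g_{XY}(p,q)\ge L^{-2}$ whenever $L/2\le p\le KL$ and $|q-\rho_{XY}p|\le2(1+\rho_{XY})\sqrt L$.*

*Proof.* By (E1), the series $f_{XY}(x,y)=\sum_{i,j}e^{-\Delta G_{XY}(i,j)}x^{i+1}y^{j+1}$ converges on $[0,1)^2$. First let $XY\in\{AU,GC\}$.

In max mode, take $x_X=x_Y=1/h_{XY}$. By (E2), $w_{XY}(0,0)=1$ and $w_{XY}(i,j)\le h_{XY}^{-|i-j|}$. Hence $g_{XY}(p,q)\le h_{XY}^{-|p-q|}$, with equality when $p=q$. This gives the claims for these two types.

In sum mode, $f_{XY}(x,x)$ increases continuously from $0$ and is at least $1$ at $x=1/h_{XY}<1$. Choose $x_X=x_Y\le1/h_{XY}$ so that it equals $1$. Then $w_{XY}$ is a probability distribution on steps, with exponential tails. The value $g_{XY}(p,q)$ is the probability that the corresponding random walk visits $(p,q)$, so it is at most $1$.

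Let $(m_1,m_2)$ be the mean step, and put $\rho_{XY}=m_2/m_1$. Along the walk, $q-\rho_{XY}p$ is a sum of independent centred variables. A point with $p\le KL$ can only be visited during the first $KL$ steps. The Chernoff bound gives item 2.

The steps $(1,1)$, $(2,1)$ and $(1,2)$ have positive probability, and their differences generate $\mathbb Z^2$. The lattice local limit theorem [1, §22] therefore applies. It says that after $t$ steps, each lattice point within $O(\sqrt t)$ of the mean has probability $\Omega(1/t)$. Taking $t=\lfloor p/m_1\rfloor=\Theta(L)$ gives item 3.

In both modes, $x_G\le1/h_{GC}$ and $x_U\le1/h_{AU}$. Summing two geometric series, (E3) gives $f_{GU}(x_G,x_U)<1$. By continuity, $f_{GU}(\lambda x_G,\lambda x_U)\le1$ for some $\lambda>1$. It follows that $g_{GU}(p,q)\le\lambda^{-p-q}$. ∎

We now encode words over $[K]$ by widths. The symbol $k\in[K]$ becomes
$$A^{kL}G^{L}\ \text{ on the template},\qquad U^{a_k}C^{a_0}\ \text{ in the lower word}.$$
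Here $a_k$ and $a_0$ are fixed integers within $1$ of $\rho_{AU}kL$ and $\rho_{GC}L$, respectively. In max mode they are exactly $kL$ and $L$.

Suppose the template encodes $u$ and the lower word encodes $v$, where $|u|=|v|=B$ and all nicks lie between symbols. In an alignment, a symbol of $u$ and a symbol of $v$ are *cleanly paired* if:

- they are equal, and
- one ladder spans all but at most $\sqrt L$ bases of the A-run of the first and of the U-run of the second.

The clean pairs form a common subsequence of $u$ and $v$. The remaining symbols are *unclean*, and the two words have equally many. We call this number the *defect* of the alignment. It depends only on the skeleton.

The next lemma plays the role of the imbalance argument in [3].

**Lemma 2.** *For every $K$ there are $C,\delta>0$ such that the following hold for all large $L$, in both modes and for any placement of nicks between symbols.*

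1. *The alignments of defect at least $k$ have weight at most $L^{CB}e^{-\delta k\sqrt L}$.*
2. *If $u=v$, the alignments that meet every staple have weight at least $L^{-CB}$.*

*Proof.* Call a base *wasted* if no A–U or G–C ladder spans it. Call a run *spoiled* if it has more than $\sqrt L$ wasted bases. Call an A–U ladder *strained* if its displacement satisfies the hypothesis of Lemma 1(2).

Fix a skeleton with $s$ spoiled runs and $t$ strained ladders. We show that its defect is at most $2s+t$. Take an unclean symbol of $u$ and consider its A-run. Apply the first of the following cases that holds.

- The A-run is spoiled. Blame it. In the remaining cases it lies in at least one A–U ladder.
- It lies in two A–U ladders. A C-run between their U-runs can pair with nothing, so it is spoiled. Blame that C-run.
- The U-run of its unique ladder lies in a second A–U ladder. A G-run adjacent to our A-run can then pair only with that U-run, so it is spoiled. Blame that G-run.
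- That U-run is spoiled. Blame it.
- Otherwise, the ladder spans all but at most $\sqrt L$ bases of both runs. The symbol is unclean, so the two widths differ. The displacement then satisfies $|q-\rho_{AU}p|\ge\rho_{AU}L-O(\sqrt L)$, so the ladder is strained. Blame the ladder.

A run is blamed at most twice and a ladder at most once, which proves the claim.

There are at most $4B$ ladders. By (E1), the loops outside ladders and the association terms contribute a factor of at most $e^{O(B)}$. A wasted base lies in a wobble ladder or in no ladder. For some $\delta>0$, each wasted base therefore contributes at most $e^{-\delta}$, and each strained ladder at most $e^{-\delta L}$. Every other ladder contributes at most $1$. If the defect is at least $k$, the alignments with this skeleton have weight at most
$$e^{O(B)}e^{-\delta(s\sqrt L+tL)}\le e^{O(B)}e^{-\delta k\sqrt L/2}.$$

A skeleton is given by two nondecreasing sequences of at most $8B$ positions, chosen among $O(LB)$. There are thus $L^{O(B)}$ skeletons. Item 1 follows after halving $\delta$.

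For item 2, join each of the $2B$ template runs to the corresponding lower run, by a ladder that spans both entirely. By Lemma 1(3), each ladder contributes $\Omega(L^{-2})$. The other loops are Watson–Crick stacks and exterior loops without unpaired bases, and each contributes a positive constant. ∎

We can now prove the first main result.

**Theorem 3.** *For every admissible model there is $\delta_0>0$ such that, on instances with $N$ bases, it is NP-hard*

1. *to approximate the MFE within a factor $1+\delta_0$, or within an additive error $\delta_0N$;*
2. *to approximate $Z$ within a factor $2^{\delta_0N}$.*

*This holds even if all strands but one have length $O(\log N)$.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $\mu$ clauses, in which every variable occurs. We build a set system, then a tiling problem on words, and finally the strands.

**Variable and clause gadgets.** The *elements* are the variables, the clauses and the occurrences of literals. There are two kinds of sets.

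- For each variable and each truth value, one set contains the variable and those of its occurrences that the value makes false.
- For each clause and each nonempty set of its occurrences, one set contains the clause and those occurrences.

Exact covers of the elements are in bijection with satisfying assignments. Let $m$ be the number of sets, and let $q$ be the number of variables plus the number of clauses. Every exact cover has $q$ sets.

**Segments and pieces.** The letters are the elements and three further letters $\vdash,\circ,\dashv$. A set $\{e_1,\dots,e_r\}$ has the *segment*
$$\vdash\circ\,e_1\circ e_2\cdots\circ e_r\circ\dashv .$$
Let $X$ be the concatenation of all segments, and let $n=|X|=O(\mu)$. The *pieces* are:

- $q$ copies each of $(\vdash)$ and $(\circ\dashv)$;
- $m-q$ copies each of $(\vdash\circ)$ and $(\dashv)$;
- for each element $e$ lying in $d(e)$ sets, one copy of $(\circ\,e)$ and $d(e)-1$ copies of $(e\,\circ)$.

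Their total length is $n$.

**Lemma 4.** *The orders of the pieces that spell $X$ are in bijection with the satisfying assignments of $\varphi$. Suppose moreover that each variable occurs at most five times, and that some order spells a word $Y$ with $\mathrm{LCS}(X,Y)\ge n-k$. Then some assignment violates at most $75k$ clauses.*

*Proof.* The letter $\vdash$ always starts a piece, and $\dashv$ always ends one. Any occurrence of a segment in a concatenation of pieces is therefore a union of pieces. Reading from left to right, it is cut in one of two ways:
$$(\vdash)(\circ\,e_1)\cdots(\circ\,e_r)(\circ\dashv)\qquad\text{or}\qquad(\vdash\circ)(e_1\,\circ)\cdots(e_r\,\circ)(\dashv).$$
In the first case we call the set *selected*. Each piece $(\circ\,e)$ is available once, so an order spelling $X$ selects an exact cover. Conversely, the cuts prescribed by an exact cover use precisely the available pieces.

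For the second claim, fix a common subsequence that misses at most $k$ letters of each word. All but at most $2k$ segments are matched entirely to consecutive letters of $Y$. Sets have at most six elements, so segments have at most 15 letters. Hence at most $30k$ letters of $Y$ lie outside these copies, and they contain at most $15k$ pieces $(\circ\,e)$.

The sets selected by the copies are thus disjoint and cover all but $15k$ elements. Assign the covered variables accordingly, and the others arbitrarily. A covered clause whose variables are all covered is satisfied. Each uncovered element accounts for at most five clauses. ∎

We use the PCP theorem in the following form [7]. For formulas with at most five occurrences per variable, it is NP-hard to distinguish satisfiable ones from those in which every assignment violates a fixed positive fraction of the clauses. By Lemma 4, there is a constant $\varepsilon>0$ such that, in the second case, every order satisfies
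$$\mathrm{LCS}(X,Y)\le(1-4\varepsilon)n.$$

**From letters to widths.** Put $K=\lceil8^{1/\varepsilon}\rceil$ and $\ell=\lceil\log_2n\rceil+1$. We use the greedy construction of Schulman and Zuckerman [14]. At most $4^\ell K^{\ell-\varepsilon\ell}\le K^\ell/2^\ell$ words of $[K]^\ell$ share a subsequence of length at least $\varepsilon\ell$ with a given word. Since $K^\ell$ is polynomial in $n$, we can greedily give each letter a codeword in $[K]^\ell$, so that distinct codewords have LCS less than $\varepsilon\ell$. Write $E$ for this encoding.

**Lemma 5.** *If $|X|=|Y|=n$, then $\mathrm{LCS}(E(X),E(Y))\le\ell\cdot\mathrm{LCS}(X,Y)+2\varepsilon\ell n$.*

*Proof.* Fix a common subsequence of the encodings. Join a position of $X$ to a position of $Y$ whenever it matches symbols of their two codewords. This bipartite graph is noncrossing, so it has fewer than $2n$ edges. An edge between different letters carries at most $\varepsilon\ell$ matches.

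A matching formed by edges between equal letters is a common subsequence of $X$ and $Y$. By Kőnig's theorem, those edges are covered by at most $\mathrm{LCS}(X,Y)$ vertices. Each vertex carries at most $\ell$ matches. ∎

**Overall construction.** Let $L$ be a large constant. The template is the width encoding of $E(X)$. For each piece $P$, one staple is the lower encoding of $E(P)$. Here $B=n\ell$ and $N=\Theta(B)$, and each staple has length $O(\log N)$. The constants $L$ and $a_k$ are built into the reduction.

**If $\varphi$ is satisfiable, the ensemble is heavy.** Some order spells $X$. By Lemma 2(2), the ensemble has weight at least $L^{-CB}$.

**If $\varphi$ is far from satisfiable, the ensemble is light.** By Lemma 5, every alignment in every order has defect at least $2\varepsilon B$. There are at most $n!\le e^B$ orders. By Lemma 2(1), the ensemble has weight at most
$$e^BL^{CB}e^{-2\varepsilon\delta B\sqrt L}\le e^{-B}L^{-CB},$$
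provided that $L$ is large enough.

Thus $-\mathrm{MFE}$ in max mode, or $\log Z$ in sum mode, is at least $\Lambda-CB\log L$ in the first case. It is smaller than this threshold by at least $B$ in the second case. Since $\Lambda=\Theta(LB)$, the threshold is positive and of order $N$ when $L$ is large. Also, $\Lambda$ is a linear combination of base counts with fixed coefficients, so it can be computed to within $B/10$. All the claims follow. ∎

## 4 Hardness of the partition function

**Theorem 6.** *For every admissible model, computing $Z$ is #P-hard. One oracle call suffices to count the satisfying assignments of a 3-CNF formula.*

*Proof.* We work in sum mode, and build $X$ and the pieces from $\varphi$ as before. Lemma 4 gives a bijection between the satisfying assignments and the orders that spell $X$. We call these orders *right*. We may assume that $n$ exceeds a suitable constant. Only the encoding of letters changes.

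**Letter gadget.** Put $K=3$, $L=n^4$ and $M=L^9$. A *block* is the symbol $3$ followed by $\ell-1$ symbols from $\{1,2\}$, which spell a *label* in binary. A letter $\sigma$ is encoded by $3M$ blocks, with labels
$$(\mathrm{left},1),\dots,(\mathrm{left},M),\quad(\sigma,1),\dots,(\sigma,M),\quad(\mathrm{right},1),\dots,(\mathrm{right},M).$$
Some $\ell=O(\log n)$ suffices, and now $B=3Mn\ell$.

The template and staples are the width encodings of $X$ and the pieces. They can be built in polynomial time. Indeed, the $x_X$ and $\rho_{XY}$ are obtained to inverse polynomial precision by bisection, using exponentially convergent series.

A *site* is a boundary between two consecutive letters. Its *window* consists of the $M$ blocks before it and the $M$ blocks after it, on both the template and the lower word. All windows have the same bases, and nicks only occur at sites.

Call an alignment *typical* if its defect is at most $M/10$. Call a template block *intact* if all its symbols are cleanly paired with consecutive symbols of the lower word.

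**Lemma 7.** *In any order, the atypical alignments have weight at most $e^{-M}L^{-CB}$. A typical alignment meets every staple and exists only in a right order. In it, all but at most $M/5$ template blocks are intact, and each intact block is paired with the lower block at the same position.*

*Proof.* The first claim follows from Lemma 2(1), because
$$\delta M\sqrt L/10=\Omega(Mn^2),\qquad\text{whereas}\qquad 2CB\log L=O(Mn\log^2n).$$

Consider a typical alignment. It meets every staple, since a staple has more than $M/10$ symbols. Each unclean symbol, on either side, prevents at most one block from being intact. This gives the bound $M/5$.

The image of an intact block starts with $3$ and has length $\ell$, so it is a block with the same label. A label determines the position of its block modulo $3M$ blocks. The positions of two cleanly paired symbols differ by at most $M/10$. The two blocks are therefore at the same position.

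If the order differed from $X$ at some letter, none of the $M$ middle blocks of that letter could be intact. Hence the order is right. ∎

**Moving the nicks.** All right orders have the same lower word, and differ only in their nicks. For any set $J$ of sites, cut this word at $J$. Let $Z(J)$ be the sum of $e^{-\Delta G(S)}$ over the alignments that meet every resulting staple, with the staples kept in their order. Put $\eta=e^{-L/2}$.

**Lemma 8.** *If $|J|=|J'|$, then $(1-\eta)^n\le Z(J)/Z(J')\le(1-\eta)^{-n}$.*

*Proof.* Take any two nick sets and any two sites $s,s'$. Draw alignments $\alpha$ and $\alpha'$ independently from the two Boltzmann distributions. Identify the window of $s$ for $\alpha$ with the window of $s'$ for $\alpha'$. Say that $(\alpha,\alpha')$ is *linked* if the two alignments share a base pair in the left half of the window and another in the right half. We first show that this has probability at least $1-\eta$.

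By Lemmas 2(2) and 7, each alignment is typical with probability at least $1-e^{-M}$. Condition on two typical skeletons. In each half window, at least $3M/5$ blocks are intact in both alignments.

Take the first symbol of such a block. Let $z$ be the pair formed by the middle base of its A-run and the middle base of its U-run. In either alignment, these two runs are joined by a ladder with prescribed ends $z_0,z_1$. Those ends are within $\sqrt L$ of the ends of the runs. By Lemma 1, the ladder contains $z$ with probability
$$\frac{g_{AU}(z-z_0)\,g_{AU}(z_1-z)}{g_{AU}(z_1-z_0)}\ge L^{-4}.$$
Given the skeletons, all ladders are independent. A half window thus contains no shared pair with probability at most
$$(1-L^{-8})^{3M/5}\le e^{-3L/5}.$$
The total probability of failure is at most $2e^{-M}+2e^{-3L/5}\le\eta$.

Now let $s\notin I$ and $s'\notin I'$, for nick sets $I$ and $I'$. Consider a linked pair of alignments for the nick sets $I\cup\{s\}$ and $I'$. Take their first shared pair in the left half and their last shared pair in the right half. Exchange the portions between these two pairs, together with the nick. The result is a linked pair for the nick sets $I$ and $I'\cup\{s'\}$.

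The shared pairs are unchanged, so this operation is a bijection. It also preserves the multiset of loops and the total number of nicks. By (E1), it preserves the product of the two Boltzmann weights. The linked pairs therefore make equal contributions to
$$Z(I\cup\{s\})\,Z(I')\qquad\text{and}\qquad Z(I)\,Z(I'\cup\{s'\}).$$
They account for at least a fraction $1-\eta$ of each product.

Consequently, the ratios $Z(I\cup\{s\})/Z(I)$ and $Z(I'\cup\{s'\})/Z(I')$ agree within a factor $(1-\eta)^{\pm1}$. Building $J$ and $J'$ from the empty set, one site at a time, proves the lemma. ∎

**Recovering the count.** Let $J_0$ be any set of sites whose size is one less than the number of staples. Its order is fixed, so $Z(J_0)$ can be computed to polynomially many bits by dynamic programming over the last pair of an alignment.

Let $H\le2^n$ be the number of satisfying assignments. By Lemma 8, the connected structures of each right order contribute $(1\pm2n\eta)Z(J_0)$ to $Z$. Every other structure is atypical. By Lemmas 2(2) and 7, those structures contribute at most $n!\,e^{-M}Z(J_0)$ in total. Hence
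$$\left|\frac{Z}{Z(J_0)}-H\right|\le2^{n+1}n\eta+n!\,e^{-M}<\frac14 .$$
Knowing $Z$ and $Z(J_0)$ to $O(n)$ bits determines $H$ by rounding. Counting the satisfying assignments of a 3-CNF formula is #P-complete, so the theorem follows. ∎

## 5 Algorithmic results

The construction of Section 4 uses few strands, and so limits how far the factorial in [5, 16] can be improved. Under the Exponential Time Hypothesis (ETH), satisfiability of 3-CNF formulas with $\mu$ clauses cannot be decided in time $2^{o(\mu)}$ [9].

**Theorem 9.** *Assume the ETH. In no admissible model can the MFE or the partition function of $c$ strands be computed in time $2^{o(c)}N^{O(1)}$.*

*Proof.* The instance of Section 4 has $c\le n+1=O(\mu)$ strands and $N=\mu^{O(1)}$ bases. For the partition function, the claim follows from the proof of Theorem 6.

For the MFE, build the same instance in max mode. Lemma 7 still holds, since it only uses Lemma 2(1). If $\varphi$ is satisfiable, then $-\mathrm{MFE}\ge\Lambda-CB\log L$. Otherwise every alignment is atypical, and $-\mathrm{MFE}\le\Lambda-CB\log L-M$. The MFE therefore decides satisfiability. ∎

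For the instances considered here, this bound is tight up to the constant in the exponent. We use dynamic programming over subsets of strands, as in [2]. Treat the staples as distinct. Index a table by the set of staples met so far and by the last pair. Each transition adds one two-loop or one exterior loop. For $Z$, divide at the end by the factorials of the staple multiplicities.

**Observation 10.** *For one template and $c-1$ staples, the MFE and the partition function over connected structures can be computed in time $2^cN^{O(1)}$, times a polynomial in the requested precision.* ∎
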